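# Conformal Partial Waves and Arbitrary Changes of Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The conformal partial wave for four scalar operators in dimension $d$ is expanded in the partial waves for any other dimension $d'$. The coefficients are found explicitly for arbitrary scale dimension $\Delta$, spin $\ell$ and external dimensions. Each is a product of Pochhammer symbols and a polynomial given by a finite double sum. For $d'=2$ this represents the partial wave in any dimension by products of ordinary hypergeometric functions, convergent when each variable lies in the cut plane. A related finite formula holds for every even $d$. For $d'=d-1$ the double sum factorises. This proves Hogervorst's dimensional reduction formula for all $d$ and extends it to unequal external dimensions.

## 1. Introduction

Extracting the spectrum of a conformal field theory from a four point function requires control of the conformal partial waves. Dolan and Osborn [1], extending [2], solved the Casimir equation for these functions in terms of products of Gauss hypergeometric functions when $d=2,4,6$. For other $d$ they gave a series of Jack polynomials. That series is unrelated in form to the even dimensional solutions, and they remarked that it conceals the symmetry under exchange of two external operators. A differential operator raising $d$ by two was found later [3], and the partial waves were identified with Harish-Chandra series for the root system $BC_2$ [4].

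An expansion of the partial waves for one dimension in those for another has been known only in special cases.

* For $d'=d-1$ and equal external dimensions Hogervorst [5] conjectured a product formula for the coefficients. It is used in [6], where the lack of a proof is noted. Song [7] proved it for $d=3$, and left general $d$ and unequal external dimensions as open problems.
* For $d=3$, $d'=2$ and unequal external dimensions the coefficients were computed recursively in [8], where no closed form was found.
* For $d'=d+2$ there is the five term relation of Kaviraj, Rychkov and Trevisani [9].
* Li [10] inferred from low orders a double sum for the coefficients of a lightcone expansion, which turns out to be the case $d'\to\infty$. Its dependence on the external dimensions is the closest precedent for the formula found here.

We follow the conventions of [1]. The conformal invariants are $u=xz$ and $v=(1-x)(1-z)$, and

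$$
a=-\tfrac12\Delta_{12},\quad b=\tfrac12\Delta_{34},\quad \theta=\tfrac12d-1,\quad \lambda_1=\tfrac12(\Delta+\ell),\quad \lambda_2=\tfrac12(\Delta-\ell).
$$

The partial wave is $(-\frac12)^\ell F^\theta_{\lambda_1\lambda_2}(x,z)$, where $F^\theta_{\lambda_1\lambda_2}$ is symmetric in $x,z$ and satisfies

$$
D^\theta F=\big(\lambda_1(\lambda_1-1)+\lambda_2(\lambda_2-1-2\theta)\big)F, \tag{1.1}
$$

$$
D^\theta=D_x+D_z+2\theta\,\frac{xz}{x-z}\big((1-x)\partial_x-(1-z)\partial_z\big),\qquad D_x=x^2(1-x)\partial_x^2-(a+b+1)x^2\partial_x-abx .
$$

It is normalised by $F\sim z^{\lambda_2}k_{\lambda_1}(x)$ as $z\to0$, where

$$
k_h(x)=x^h\,{}_2F_1(h+a,h+b;2h;x),\qquad D_xk_h=h(h-1)k_h .
$$

In two dimensions

$$
F^0_{\lambda_1\lambda_2}=\frac{k_{\lambda_1}(x)k_{\lambda_2}(z)+k_{\lambda_2}(x)k_{\lambda_1}(z)}{1+\delta_{\ell0}} . \tag{1.2}
$$

Our main result is that, for all real $d,d'\ge2$, all $a,b$, all $\ell=0,1,2,\dots$ and generic $\Delta$,

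$$
F^\theta_{\lambda_1\lambda_2}=\sum_{|m|\le n,\ n-m\le\ell}{\cal A}_{mn}\,F^{\theta'}_{\lambda_1+m\,\lambda_2+n}, \tag{1.3}
$$

with ${\cal A}_{mn}$ given by (3.4) and (2.6). The term labelled by $m,n$ has scale dimension $\Delta+m+n$ and spin $\ell+m-n$. Hence only finitely many terms contribute at each order in $x,z$.

Section 2 solves the Casimir equation in products of the functions $k_h$, and section 3 deduces (1.3). Even dimensions and the step $d\to d-1$ are treated in section 4, and orthogonal polynomials in section 5. The longer proofs are in three appendices.

## 2. Solution in terms of Hypergeometric Functions

It is simplest to begin with unrestricted $\lambda_1,\lambda_2$ and formal series

$$
\Psi^\theta_{\lambda_1\lambda_2}=\sum_{n\ge0,\ m+n\ge0}\gamma_{mn}\,x^{\lambda_1+m}z^{\lambda_2+n},\qquad\gamma_{00}=1, \tag{2.1}
$$

that is $x^{\lambda_1}z^{\lambda_2}$ times a power series in $x$ and $z/x$. The operator $D^\theta$ is triangular on such series. Equation (1.1) expresses $\Omega_{mn}\gamma_{mn}$ in terms of earlier coefficients, where

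$$
\Omega_{mn}=m(2\lambda_1-1+m)+n(2\lambda_2-1-2\theta+n). \tag{2.2}
$$

For generic parameters there is therefore a unique solution $\Psi^\theta_{\lambda_1\lambda_2}$, and its coefficients are rational functions of the parameters.

Uniqueness persists for integer $\ell$ if $\Delta$ and $\theta$ are generic. Indeed $\Omega_{mn}$ depends on $\Delta$ unless $m=-n$, and $\Omega_{-n\,n}=2n(n-\ell-\theta)$. For $\ell=0,1,\dots$ the series $\Psi$ then coincides with the Jack polynomial solution $F$ of [1]. From [1] we use that $F$ is $(xz)^{\lambda_2}$ times a symmetric power series, whose coefficients are continuous in $\theta\ge0$ for generic $\Delta$.

Let

$$
S=D_x+D_z,\qquad V=\frac1z-\frac1x .
$$

From $[D_x,1/x]=-2(1-x)\partial_x+2/x+a+b-1$ we get $V^{-1}SV=D^1+2$, and so

$$
D^\theta=(1-\theta)S+\theta\,V^{-1}SV-2\theta . \tag{2.3}
$$

On products $k_{h_1}(x)k_{h_2}(z)$ the operator $S$ is diagonal. The action of $V$ follows from the standard contiguous relation

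$$
\Big(\frac1x-\frac12\Big)k_h=k_{h-1}+A_hk_h+B_hk_{h+1},\qquad A_h=-\frac{ab}{2h(h-1)},\quad B_h=\frac{(h^2-a^2)(h^2-b^2)}{4h^2(4h^2-1)} .
$$

In this section we write $\delta$ for $\theta$, since in section 3 the same coefficients will appear with $\delta=\theta-\theta'$. Set $p=\lambda_1$, $q=\lambda_2-\delta$, and expand

$$
\Psi^\delta_{\lambda_1\lambda_2}=\sum_{m,n}c_{mn}(p,q;\delta)\,k_{h_1}(x)\,k_{h_2}(z),\qquad h_1=p+m,\quad h_2=q+\delta+n . \tag{2.4}
$$

Multiplying (1.1) by $V$ and using (2.3) gives the five term recurrence relation

$$
\begin{aligned}
&\omega(h_2)\,c_{m\,n+1}+\omega(1-h_2)B_{h_2-1}\,c_{m\,n-1}-\omega(h_1)\,c_{m+1\,n}-\omega(1-h_1)B_{h_1-1}\,c_{m-1\,n}\\
&\qquad+\omega(0)\,(A_{h_2}-A_{h_1})\,c_{mn}=0,
\end{aligned} \tag{2.5}
$$

where, with $H_i=h_i(h_i-1)$,

$$
\omega(w)=H_1+H_2-p(p-1)-q(q-1)-\delta(1-\delta)+2(1-\delta)w .
$$

To state the solution we introduce a polynomial depending on six parameters $t_1,\dots,t_6$ and an integer $P\ge0$. For $\nu=(\nu_1,\nu_2,\nu_3)$, a triple of non-negative integers with sum $|\nu|=P$, let

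$$
\xi_k=t_k+\nu_k,\qquad X=\xi_1+\xi_2+\xi_3,\qquad \kappa=2-2P-\sum_{r=1}^6t_r,\qquad Z=X+\kappa .
$$

We define

$$
\begin{aligned}
Q_P(a,b)&=\sum_{|\nu|=P}C_\nu\,\Phi_\nu(a)\Phi_\nu(b),\qquad \Phi_\nu(a)=\prod_{k=1}^3(t_k+a)_{\nu_k}(t_k-a)_{\nu_k},\\
C_\nu&=P!\prod_{1\le k<l\le3}\frac{\xi_k-\xi_l}{t_k-t_l}\ \prod_{k=1}^3\frac{(X-\xi_k)_{\nu_k}(Z-\xi_k)_{\nu_k}\prod_{r=4}^6(\xi_k+t_r)_{P-\nu_k}}{\prod_{l=1}^3(1+t_k-t_l)_{\nu_k}} .
\end{aligned} \tag{2.6}
$$

Series of this type were studied by Kajihara and Noumi and by Rosengren [11]. The properties we need are proved in appendix B. In particular the denominators in (2.6) cancel in the sum, and $Q_P$ is a polynomial in $a^2,b^2,t_1,\dots,t_6$ which is symmetric in all six $t_r$.

For $|m|\le n$ we write

$$
N=n+m=2P+e,\qquad L=n-m=2R+e,\qquad e\in\{0,1\},
$$

and take

$$
(t_1,\dots,t_6)=\big(\tfrac12,\ p,\ q,\ e,\ 1-h_1,\ 1-h_2\big),\qquad\text{so that}\quad\kappa=\delta-\tfrac12 . \tag{2.7}
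$$

The solution of (2.5) with $c_{00}=1$ vanishes unless $|m|\le n$, and is then

$$
\boxed{\ c_{mn}(p,q;\delta)=\frac{(-ab)^e\,8^N\,(\delta)_{R+e}\,(q-p+\delta)_{R+e}\,(p+q+\delta-1)_{P+e}\ Q_P(a,b)}{N!\,R!\,(1+q-p)_R\,(p+q)_P\,(2p)_N\,(2q)_N\,(2-2h_1)_N\,(2-2h_2)_N}\ } \tag{2.8}
$$

Appendix A proves that (2.8) satisfies (2.5). The series (2.4) then has the form (2.1) and solves (1.1), so by uniqueness it is $\Psi^\delta_{\lambda_1\lambda_2}$. The first coefficients are

$$
c_{-1\,1}=\frac{\delta(q-p+\delta)}{q-p+1},\qquad c_{01}=-\frac{ab\,\delta(q-p+\delta)(p+q+\delta-1)}{2p(p-1)q(q+\delta)},\qquad c_{11}=\frac{\delta(p+q+\delta-1)}{p+q}\,B_p . \tag{2.9}
$$

## 3. Relations between Different Dimensions

To pass from (2.4) to a general $\theta'$ we use the operator

$$
E=V^{-1}(D_x-D_z),
$$

which raises the dimension by two [3,14]. We recall why it does so. In the variables $u,v$ we have $D^\theta=S-2\theta\,u\partial_u$ and

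$$
E\,u^rv^s=u^{r+1}\big(s(s+a+b)\,v^{s-1}-(r+s+a)(r+s+b)\,v^s\big).
$$

The second equation gives $[u\partial_u,E]=E$. Since $S$ commutes with $D_x-D_z$, we also have $ES=(D^1+2)E$. Together these imply $ED^\theta=(D^{\theta+1}+2\theta+2)E$. Comparing leading terms, with $\ell=\lambda_1-\lambda_2$ and $\Delta=\lambda_1+\lambda_2$ still arbitrary,

$$
E\,\Psi^\theta_{\lambda_1\lambda_2}=\ell(\Delta-1)\,\Psi^{\theta+1}_{\lambda_1\,\lambda_2+1}. \tag{3.1}
$$

Now let $j$ be a non-negative integer and apply $E^j$ to the expansion (2.4) of $\Psi^{\theta-j}_{\lambda_1\,\lambda_2-j}$. Each product $k_{h_1}k_{h_2}$ is a series $\Psi^0$, so (3.1) applies to every term. The left side acquires the factor $(-1)^j(-\ell-j)_j(\Delta-1-j)_j$. The term labelled by $m,n$ acquires the same factor with $\ell\to\ell-L$ and $\Delta\to\Delta+N$. Dividing, we obtain for $\theta'=j$

$$
\Psi^\theta_{\lambda_1\lambda_2}=\sum_{|m|\le n}{\cal A}_{mn}\,\Psi^{\theta'}_{\lambda_1+m\,\lambda_2+n},\qquad
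{\cal A}_{mn}=\frac{(-\ell)_L\,(\Delta-1)_N}{(-\ell-\theta')_L\,(\Delta-1-\theta')_N}\,c_{mn}(\lambda_1,\lambda_2-\theta;\theta-\theta'). \tag{3.2}
$$

The coefficient of any monomial in (3.2) is a finite sum of rational functions of $\theta'$. As the identity holds for all $\theta'=0,1,2,\dots$, it holds identically in $\theta'$.

Explicitly, with

$$
\delta=\theta-\theta',\quad p=\lambda_1,\quad q=\lambda_2-\theta,\quad h_1=\lambda_1+m,\quad h_2=\lambda_2+n-\theta', \tag{3.3}
$$

and the parameters (2.7) in $Q_P$,

$$
\boxed{\ \begin{aligned}
{\cal A}_{mn}={}&\frac{(-ab)^e\,8^N\,(\delta)_{R+e}\,(-\ell)_L\,(\Delta-1)_N}{N!\,R!\,(1-\ell-\theta)_R\,(R+e-\ell-\theta')_R\,(\Delta-\theta)_P\,(\Delta-1-\theta'+P+e)_P}\\
&\times\frac{Q_P(a,b)}{(2p)_N\,(2q)_N\,(2-2h_1)_N\,(2-2h_2)_N}
\end{aligned}\ } \tag{3.4}
$$

We may now set $\ell$ equal to a non-negative integer, keeping $\Delta,\theta,\theta'$ generic. The factor $(-\ell)_L$ removes all terms with $L>\ell$, and every remaining $\Psi$ is a partial wave $F$. For $L\le\ell$ and generic $\Delta$ no denominator in (3.4) vanishes when $\theta,\theta'\ge0$. By continuity (1.3) holds for all $d,d'\ge2$, even dimensions included.

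For $\theta'=0$, equations (1.2) and (1.3) express the partial wave in any dimension through ordinary hypergeometric functions. Appendix C shows that this series converges absolutely for $x,z\in\mathbb C\setminus[1,\infty)$. It also displays the exchange symmetry term by term, since

$$
k_h\Big(\frac x{x-1}\Big)=e^{\pm i\pi h}(1-x)^b\,k_h(x)\big|_{a\to-a},\qquad {\cal A}_{mn}\big|_{a\to-a}=(-1)^{m+n}{\cal A}_{mn}.
$$

When $\delta=-j$ is a negative integer the expansion is finite:

$$
c_{mn}(p,q;-j)=0\qquad\text{unless}\qquad|m|+|n-j|\le j . \tag{3.5}
$$

To see this, note that by (3.1) $\Psi^{-j}_{p\,q-j}$ is proportional to $\big((D_x-D_z)^{-1}V\big)^jk_p(x)k_q(z)$. Here $D_x-D_z$ is diagonal, and $V$ changes at most one of $h_1,h_2$ by one unit. Thus a partial wave in dimension $d$ is a sum of at most $2j^2+2j+1$ partial waves in dimension $d+2j$. The case $j=1$ is the relation of [9].

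Finally we may let $\theta'\to\infty$. Since $\Omega_{mn}\sim-2n\theta'$ for $n>0$, each coefficient of $\Psi^{\theta'}_{\lambda_1\lambda_2}$ has a limit. The limiting series is an eigenfunction of $u\partial_u$ with unchanged behaviour as $z\to0$, so it is $\big(u/(1-v)\big)^{\lambda_2}k_{\lambda_1}(1-v)$. These are the basis functions used in [10]. The coefficients (3.4) become

$$
{\cal A}_{mn}\to\frac{(ab)^e\,4^N(-\ell)_L(\Delta-1)_N\ \bar Q_P(a,b)}{N!\,R!\,(1-\ell-\theta)_R\,(\Delta-\theta)_P\,(2p)_N(2q)_N(2-2h_1)_N},
$$

where $\bar Q_P$ is (2.6) with the factors containing $Z$ or $t_6$ omitted. This gives a derivation of Li's expansion, and for $n=1$ it reproduces equation (3.17) of [10].

## 4. Solutions in Even and Odd Dimensions

For $d=2j+4$, so that $\theta=j+1$, let $p=\lambda_1$, $q=\lambda_2-j-1$ and

$$
\Xi(x,z)=\sum_{|m|+|n-j|\le j}c_{mn}(p,q;-j)\,k_{p+m}(x)\,k_{q-j+n}(z).
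$$

The coefficients are finite for integer $\ell\ge0$, because $R\le j$ and so $(1+q-p)_R=(-\ell-j)_R\ne0$. The partial wave is

$$
F^{j+1}_{\lambda_1\lambda_2}(x,z)=\Big(\frac{xz}{x-z}\Big)^{2j+1}\big(\Xi(x,z)-\Xi(z,x)\big). \tag{4.1}
$$

To prove this we use the identity $D^\theta V^{1-2\theta}=V^{1-2\theta}(D^{1-\theta}+2-4\theta)$, which is equation (2.40) of [3]. By (3.5) it shows that both terms in (4.1) solve (1.1). Both are series with the range of exponents in (2.1). The first has $\gamma_{00}=1$ and the second has $\gamma_{00}=0$.

For generic $\Delta$ the only zero of $\Omega_{mn}$ other than $m=n=0$ is at $n=-m=\ell+\theta$. The solutions with $\gamma_{00}=0$ therefore form a space of dimension one, and the two sides of (4.1) can differ only by a multiple of $V^{-2j-1}\Xi(z,x)$. Both sides are symmetric, so a non-zero multiple would force $\Xi$ to be antisymmetric. This is impossible: $\Xi(x,z)$ contains the power $z^{q-j}$, while all its powers of $x$ are at least $p-j>q-j$.

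For $j=0$, (4.1) is the four dimensional solution. For $j=1$ the coefficients are $c_{00}=1$, those in (2.9) with $\delta=-1$, and

$$
c_{02}=\frac{(\Delta-4)(\ell+3)}{(\Delta-2)(\ell+1)}\,B_{\lambda_2-2}.
$$

These are the five coefficients found for $d=6$ in [1].

For $d'=d-1$ we have $\delta=\frac12$ and hence $\kappa=0$. Appendix B shows that in this case

$$
Q_P(a,b)=f_P(a)\,f_P(b), \tag{4.2}
$$

where

$$
\begin{aligned}
f_P(a)=\sum_{i+j=P}&\binom Pi\,\frac{e-\frac12+i-j}{e-\frac12}\ \frac{(e+a)_i(e-a)_i\,(\frac12+a)_j(\frac12-a)_j}{(\frac12+e)_i\,(\frac32-e)_j}\\
&\times\prod_{s\in\{p,\,q,\,1-h_1,\,1-h_2\}}(e+s+i)_j\,(\tfrac12+s+j)_i .
\end{aligned} \tag{4.3}
$$

This is a terminating very well poised ${}_9F_8$, of the kind which defines Wilson's biorthogonal functions [13]. Equations (3.4), (4.2) and (4.3) give the dimensional reduction formula for arbitrary external dimensions. With (1.2) they give the partial waves for $d=3$, and with (4.1) those for every higher odd $d$.

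If $a=b=0$ only $e=0$ contributes, and (4.3) reduces to its term $i=0$,

$$
f_P(0)=(\tfrac12)_P\,(p)_P\,(q)_P\,(1-h_1)_P\,(1-h_2)_P .
$$

The coefficient of the partial wave with scale dimension $\Delta+2P$ and spin $\ell-2R$ is then

$$
\begin{aligned}
&\frac{(\frac12)_P\,(\frac12)_R\,(-\ell)_{2R}\,(\Delta-1)_{2P}}{16^P\,P!\,R!\,(1-\ell-\theta)_R\,(R+\frac12-\ell-\theta)_R\,(\Delta-\theta)_P\,(\Delta-\theta-\frac12+P)_P}\\
&\qquad\times\frac{(p)_P\,(q)_P\,(p-R)_P\,(q+R+\frac12)_P}{(p+\frac12)_P\,(q+\frac12)_P\,(p-R-\frac12)_P\,(q+R)_P}.
\end{aligned}
$$

This is the conjectured formula (2.35) of [5], with the normalisation constant there chosen as $c^{(d)}_\ell=(2\theta)_\ell/(\theta)_\ell$. It is therefore proved for all $d\ge3$.

## 5. Compact Case

Let ${\cal R}^\theta_{k_1k_2}(y_1,y_2)$, for $k_1\ge k_2\ge0$, be Koornwinder's symmetric polynomials [14]. They have leading term $y_1^{k_1}y_2^{k_2}$ and are orthogonal on $[0,1]^2$ with weight $|y_1-y_2|^{2\theta}\prod_iy_i^\alpha(1-y_i)^\beta$. They are eigenfunctions of

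$$
\sum_{i=1}^2\Big(y_i(y_i-1)\partial_i^2+\big((\alpha+\beta+2)y_i-\alpha-1\big)\partial_i\Big)+2\theta\,\frac{y_1(y_1-1)\partial_1-y_2(y_2-1)\partial_2}{y_1-y_2}.
$$

Put $y_1=1/z$, $y_2=1/x$, $a=\frac12(\beta-\alpha)$ and $b=\frac12(\alpha+\beta)$. Up to an additive constant this operator is $(y_1y_2)^{-b}D^\theta(y_1y_2)^b$. For generic $b,\theta$ the uniqueness argument of section 2 applies and gives

$$
(y_1y_2)^b\,{\cal R}^\theta_{k_1k_2}=\Psi^\theta_{\lambda_1\lambda_2},\qquad\lambda_1=-k_2-b,\quad\lambda_2=-k_1-b .
$$

With these values of $\lambda_1,\lambda_2$, (3.2) becomes

$$
{\cal R}^\theta_{k_1k_2}=\sum_{|m|\le n,\ n-m\le k_1-k_2,\ m\le k_2}{\cal A}_{mn}\,{\cal R}^{\theta'}_{k_1-n\;k_2-m}. \tag{5.1}
$$

The restriction $m\le k_2$ arises as follows. In (2.6) the factor $(\xi_2+t_5)_{P-\nu_2}$ vanishes unless $\nu_2\ge m$. For $m>0$ every surviving term therefore contains $(p+b)_m=(-k_2)_m$. Equation (5.1) gives the connection coefficients of these polynomials for an arbitrary change of $\theta$, with $\alpha,\beta$ unrestricted.

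## 6. Conclusion

A single family of coefficients (2.8) accounts for the closed forms in even dimensions, for dimensional reduction, and for the finite relations associated with Parisi–Sourlas supersymmetry. It also supplies a solution in general dimension built from the same functions as those for $d=2,4,6$, with the exchange symmetry manifest.

For general $d-d'$ each coefficient is a double sum, and we have reduced it to single sums only for $d-d'=1$. Convergence has been proved for $d'=2$. For other $d'$ with infinitely many terms, (1.3) is established as an identity between power series. External operators with spin have not been considered.

## Appendix A. Solution of the Recurrence Relation

We take $p,q,\delta$ generic and first rewrite (2.8) with gamma functions. With the parameters (2.7),

$$
X=p+q+P+\tfrac12,\qquad Z=p+q+\delta+P,\qquad h_1+h_2=Z+P+e .
$$

Let ${\cal S}=\{\frac12,\,1-e,\,p,\,q,\,h_1,\,h_2\}$. Then

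$$
c_{mn}=K\sum_{|\nu|=P}W(h_1,h_2;\xi)\,(ab)^e\,\Phi_\nu(a)\Phi_\nu(b), \tag{A.1}
$$

where $K$ is independent of $m,n,\nu$ and

$$
W=\Big(-\frac14\Big)^{2P+e}\prod_{i=1}^2\frac{\Gamma(\frac32-h_i)}{\Gamma(h_i)}\ \frac{\prod_{k<l}(\xi_k-\xi_l)\ \prod_{s\in\cal S}\Gamma(Z-s)}{\prod_{k=1}^3\Big(\Gamma(X-\xi_k)\,\Gamma(Z-\xi_k)\prod_{s\in\cal S}\Gamma(1+\xi_k-s)\Big)} . \tag{A.2}
$$

To check this, note that $C_\nu$ supplies the denominator of (A.2), together with the numerator factors $P!$, $\Gamma(X-t_k)$, $\Gamma(Z-t_k)$ and $\Gamma(t_k+t_r+P)$ for $k\le3<r$. These combine with the prefactor in (2.8) by means of

$$
P!\,\Gamma(P+e+\tfrac12)\propto2^{-N}N!,\qquad \Gamma(s+P+\tfrac12)\Gamma(s+P+e)\propto2^{-N}\Gamma(2s+N)\quad(s=p,q),
$$

$$
(2-2h)_N=2^N(1-h)_{P+e}(\tfrac32-h)_P,\qquad (s)_{R+e}\,\Gamma(1-s-R-e)\propto(-1)^{R+e}\quad(s=\delta,\ q-p+\delta).
$$

Formula (A.1) also gives $c_{mn}=0$ outside $|m|\le n$. The sum is empty if $m+n<0$, and $1/\Gamma(1+\nu_2-m)$ vanishes for every $\nu$ if $m>n$.

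We verify (2.5) separately for the coefficient of each $(ab)^e\Phi_\nu(a)\Phi_\nu(b)$. From now on $(h_1,h_2)$ denotes the central point of (2.5), and $P,e$ are defined by $m+n+1=2P+e$. We treat $h_1$ as a free variable with $h_1+h_2$ fixed. This is allowed because (A.2) has no poles at the values $h_1=p+m$ which are needed. With $\zeta=Z-1$ we now have

$$
h_1+h_2=\zeta+P+e,\qquad\sum_{s\in\cal S}s=X+\zeta+1 . \tag{A.3}
$$

Let $W_0$ be the expression (A.2) evaluated with these $h_1,h_2,P,e$, and define

$$
\pi(w)=\prod_{k=1}^3(\xi_k-w),\qquad\chi(w)=\prod_{s\in\cal S}(w-s).
$$

All contributions below are divided by $KW_0$.

The term $c_{m\,n+1}$ contributes

$$
\frac{\pi(h_2)}{h_2(\frac12-h_2)(\zeta-h_2)} . \tag{A.4}
$$

For the term $B_{h_2-1}c_{m\,n-1}$ we use Lagrange interpolation in $y^2$,

$$
(y^2-a^2)(y^2-b^2)=\sum_{k=1}^3(\eta_k^2-a^2)(\eta_k^2-b^2)\prod_{l\ne k}\frac{y^2-\eta_l^2}{\eta_k^2-\eta_l^2}. \tag{A.5}
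$$

Let $\epsilon_k$ be the unit vectors. Taking $y=h_2-1$ and $\eta=\xi-\epsilon_k$, the $k$th term of (A.5) converts $\Phi_{\nu-\epsilon_k}(a)\Phi_{\nu-\epsilon_k}(b)$ into $\Phi_\nu(a)\Phi_\nu(b)$. From (A.2),

$$
\frac{W(h_1,h_2-1;\xi-\epsilon_k)}{W_0}=16(\tfrac32-h_2)(h_2-1)\,\frac{(\zeta-h_2)\,\chi(\xi_k)}{(\xi_k-h_2)\,\chi(\zeta)}\prod_{l\ne k}\frac{(\xi_k-1-\xi_l)(X-1-\xi_l)(\zeta-\xi_l)}{(\xi_k-\xi_l)(\xi_l+1-h_2)} .
$$

This vanishes when $\nu_k=0$, as it should, since then $\xi_k\in\cal S$. Using $\prod_{l\ne k}(X-1-\xi_l)=\prod_{l\ne k}(\xi_k-1+\xi_l)$, the contribution of $B_{h_2-1}c_{m\,n-1}$ is $J(w)/\big(w(\frac12-w)\big)$ at $w=1-h_2$, where

$$
J(w)=\frac{\zeta+w-1}{\chi(\zeta)}\sum_{k=1}^3\frac{\chi(\xi_k)}{\xi_k+w-1}\prod_{l\ne k}\frac{(\zeta-\xi_l)(\xi_l-w)}{\xi_k-\xi_l}.
$$

The terms which shift $m$ follow by exchanging $h_1$ and $h_2$.

The central term involves $ab\,c_{mn}$. If $e=1$, then $c_{mn}$ has even parity and the same $P$, and $ab\,c_{mn}$ contributes $-4\pi(0)/\zeta$. If $e=0$, then $c_{mn}$ has odd parity with $P-1$ in place of $P$, and

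$$
\frac{W(h_1,h_2;\xi-\epsilon_k)}{W_0}=-4\,\frac{(\zeta-1)\,\chi(\xi_k)}{(\xi_k-1)\,\chi(\zeta)}\prod_{l\ne k}\frac{(\xi_k-1-\xi_l)(X-1-\xi_l)(\zeta-\xi_l)}{(\xi_k-\xi_l)\,\xi_l}.
$$

Applying (A.5) with $y=0$ to the factor $a^2b^2$, the contribution is $-4J(0)$.

All these contributions are values of the single polynomial

$$
\varphi(w)=\frac1{\zeta-w}\Big(\pi(w)-\pi(\zeta)\,\frac{(\zeta+w-1)\,\chi(w)}{(2w-1)\,\chi(\zeta)}\Big).
$$

It is a polynomial because $\chi(\frac12)=0$ and the bracket vanishes at $w=\zeta$. If $w\in\cal S$ then $\varphi(w)=\pi(w)/(\zeta-w)$. This covers (A.4) and the central term for $e=1$.

If instead $1-w\in\cal S$, consider the function of $y$

$$
\frac{\chi(y)}{(y+w-1)(y-\zeta)(y-w)\,\pi(y)} .
$$

It has no pole at $y=1-w$, and by (A.3) it is $-1+O(y^{-2})$ at infinity. Its residues at $\xi_1,\xi_2,\xi_3,\zeta,w$ therefore sum to zero, which is the statement $J(w)=\varphi(w)$. This covers the remaining terms.

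Since $A_{h_2}-A_{h_1}=-ab\,(H_1-H_2)/(2H_1H_2)$, the left side of (2.5) has become

$$
\Big(\sum_{w=h_2,\,1-h_2}-\sum_{w=h_1,\,1-h_1}\Big)\frac{\omega(w)\varphi(w)}{w(\frac12-w)}+\frac{2(H_1-H_2)}{H_1H_2}\,\omega(0)\varphi(0).
$$

This is $2(H_1-H_2)$ times the sum of the finite residues of

$$
\frac{\omega(w)\,\varphi(w)}{w\,(w^2-w-H_1)(w^2-w-H_2)} .
$$

It remains to show that the coefficient of $1/w$ at infinity vanishes. The part of $\varphi$ containing $\pi(w)$ gives a term which is $O(w^{-2})$. The other part gives a constant multiple of $\omega(w)g(w)$, where

$$
g(w)=\frac{(w+\zeta-1)(w+e-1)(w-p)(w-q)}{(w-\zeta)\,w\,(w+h_1-1)(w+h_2-1)}=1+\frac{g_1}w+\frac{g_2}{w^2}+\dots .
$$

Here $g_1$ is the sum of the poles minus the sum of the zeros, so $g_1=\delta-1$ by (A.3). The corresponding difference of the sums of $y(y-1)$ over poles and zeros is $H_1+H_2-p(p-1)-q(q-1)$. Hence

$$
2g_2=g_1^2+g_1+H_1+H_2-p(p-1)-q(q-1)=\omega(0).
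$$

The coefficient of $1/w$ in $\omega g$ is thus $\omega(0)g_1+2(1-\delta)g_2=0$. This proves (2.5).

## Appendix B. Properties of the Polynomials $Q_P$

Here the $t_r$ are arbitrary. Let

$$
\tau=(t_1,\dots,t_5,\,t_6+P-1),\qquad t^+=(t_1+\tfrac12,\dots,t_5+\tfrac12,\,t_6-\tfrac12),\qquad G(a)=\prod_{r=1}^6(\tau_r+a).
$$

The value of $\kappa$ for $(P-1,t^+)$ is the same as for $(P,t)$. We use a rational version of the difference operator of Rains [12],

$$
{\cal D}\phi(a,b)=\sum_{\sigma,\sigma'=\pm1}\frac{G(\sigma a)\,G(\sigma'b)}{4\sigma\sigma'ab}\Big(1+\frac\kappa{\sigma a+\sigma'b}\Big)\,\phi\big(a+\tfrac12\sigma,\,b+\tfrac12\sigma'\big),
$$

and prove the Rodrigues type formula

$$
Q_P(a,b;t)={\cal D}\,Q_{P-1}(a,b;t^+). \tag{B.1}
$$

Let $|\mu|=P-1$ and $\eta_k=t_k+\mu_k$, and let $\Phi^+_\mu$ be $\Phi_\mu$ formed with $t^+$. Then

$$
\prod_{k=1}^3(t_k+\sigma a)\ \Phi^+_\mu(a+\tfrac12\sigma)=\prod_{k=1}^3(\eta_k+\sigma a)\ \Phi_\mu(a).
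$$

So $\cal D$ maps $\Phi^+_\mu(a)\Phi^+_\mu(b)$ to $\Phi_\mu(a)\Phi_\mu(b)\,T(a,b)$, where $T$ is ${\cal D}1$ with $\tau_1,\tau_2,\tau_3$ replaced by $\eta_1,\eta_2,\eta_3$.

Write the modified $G$ as $G_0(a^2)+aG_1(a^2)$. Then

$$
T=G_1(a^2)G_1(b^2)+\kappa\,\frac{G_0(a^2)G_1(b^2)-G_1(a^2)G_0(b^2)}{a^2-b^2}.
$$

The polynomial $G_0$ is a monic cubic. The polynomial $G_1$ is quadratic, and its leading coefficient is the sum of the six modified parameters, which is $-\kappa$. The $a^4$ terms in $T$ therefore cancel, and $T$ is symmetric and of degree at most one in each of $a^2,b^2$.

At $(a,b)=(\eta_l,\eta_j)$ only $\sigma=\sigma'=1$ contributes. These three values determine $T$. With $\{k,l,j\}=\{1,2,3\}$,

$$
T=\sum_{k=1}^3(\eta_k^2-a^2)(\eta_k^2-b^2)\,(\eta_l+\eta_j)(\eta_l+\eta_j+\kappa)\prod_{i\ne k}\frac{\prod_{r=4}^6(\eta_i+\tau_r)}{\eta_k-\eta_i}.
$$

We now collect the coefficient of $\Phi_\nu(a)\Phi_\nu(b)$ on the right of (B.1), which comes from $\mu=\nu-\epsilon_k$, and divide it by $C_\nu$. The factors containing $X,Z,t_4,t_5$ cancel, leaving

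$$
\frac1P\prod_{l=1}^3\frac{\xi_l+\tau_6}{t_l+\tau_6}\ \sum_{k=1}^3\operatorname*{Res}_{y=\xi_k}\ \frac{y+\tau_6-P}{y+\tau_6}\prod_{l=1}^3\frac{y-t_l}{y-\xi_l}.
$$

Because $|\nu|=P$, the rational function is $1+O(y^{-2})$ at infinity. Evaluating its remaining residue, at $y=-\tau_6$, shows that the whole expression equals 1. This proves (B.1).

When $\phi$ is a symmetric polynomial in $a^2,b^2$, the poles of ${\cal D}\phi$ at $a=0$, $b=0$ and $a=\pm b$ cancel in pairs. By induction $Q_P$ is a polynomial in $a^2,b^2$ and the $t_r$. It is symmetric in $t_1,\dots,t_5$ by (B.1) and in $t_4,t_5,t_6$ by (2.6), and hence in all six.

If $\kappa=0$, then $\cal D$ is a product of identical operators acting on $a$ and on $b$. By induction $Q_P(a,b)=f_P(a)f_P(b)$, where $f_0=1$ and

$$
f_P(a;t)=\sum_{\sigma=\pm1}\frac{G(\sigma a)}{2\sigma a}\,f_{P-1}(a+\tfrac12\sigma;t^+).
$$

At $a=t_3$ only $\sigma=1$ contributes, so $f_P(t_3)=\prod_{r\ne3}(t_3+t_r)_P$. Setting $b=t_3$ in (2.6) forces $\nu_3=0$. Dividing the result by $f_P(t_3)$ gives

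$$
f_P(a)=\sum_{i+j=P}\binom Pi\frac{t_1-t_2+i-j}{t_1-t_2}\,\frac{(t_1+a)_i(t_1-a)_i(t_2+a)_j(t_2-a)_j}{(1+t_1-t_2)_i(1+t_2-t_1)_j}\prod_{r=3}^6(t_1+t_r+i)_j(t_2+t_r+j)_i .
$$

By the symmetry of $Q_P$ we may reorder (2.7) so that $t_1=e$ and $t_2=\frac12$. This gives (4.2) and (4.3).

## Appendix C. Convergence

We use the radial coordinates of [15],

$$
x=\frac{4\rho}{(1+\rho)^2},\qquad z=\frac{4\rho'}{(1+\rho')^2},
$$

which map the unit disc onto $\mathbb C\setminus[1,\infty)$. With $\vartheta=\rho\partial_\rho$ and $\vartheta'=\rho'\partial_{\rho'}$,

$$
D_x=\vartheta^2-\big(1+(a+b-\tfrac12)x\big)\frac{1+\rho}{1-\rho}\,\vartheta-abx,\qquad
D^\theta=D_x+D_z+2\theta\,\frac{\rho'(1-\rho^2)\vartheta-\rho(1-\rho'^2)\vartheta'}{(\rho-\rho')(1-\rho\rho')}.
$$

We first show that $F/(\rho\rho')^{\lambda_2}$ is holomorphic for $|\rho|,|\rho'|<1$, by the usual estimate for Harish-Chandra series [16]. The operator $D^\theta$ is $\vartheta^2+\vartheta'^2$ plus a first order operator whose coefficients are holomorphic for $|\rho|<1$, $|\rho'/\rho|<1$. Write

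$$
F=\rho^{\lambda_1}\rho'^{\lambda_2}\sum_{N,n\ge0}\tilde\gamma_{Nn}\,\rho^N(\rho'/\rho)^n
$$

and fix $r<1$. Equation (1.1) bounds $|\Omega_{N-n\,n}\,\tilde\gamma_{Nn}|\,r^{N+n}$ by a constant times $N+n$ times the largest earlier value of $|\tilde\gamma|\,r^{N+n}$. Since $|\Omega_{N-n\,n}|$ grows like $(N+n)^2$, the quantities $|\tilde\gamma_{Nn}|\,r^{N+n}$ are bounded. The series therefore converges absolutely for $|\rho'|<|\rho|<1$. As $F/(\rho\rho')^{\lambda_2}$ contains only non-negative powers of $\rho$ and $\rho'$, it converges on the whole bidisc.

Next choose $g(\rho)$, holomorphic and non-vanishing on the disc with $g(0)=1$, so that

$$
g^{-1}D_x\,g=\vartheta^2-\vartheta+U(\rho),\qquad U(0)=0 .
$$

Write $k_h=(4\rho)^hg(\rho)\psi_h(\rho)$. The Taylor coefficients of $\psi_h$ obey

$$
n(2h-1+n)\,\psi_{h,n}=-\sum_{j\ge1}U_j\,\psi_{h,n-j}.
$$

In the norm $\|\sum_n\phi_n\rho^n\|=\sum_n|\phi_n|r^n$ this gives $\|\psi_{\lambda_2+i}-1\|=O(1/i)$ as $i\to\infty$.

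On the corresponding Banach space, the linear map $\rho^i\mapsto\rho^i\psi_{\lambda_2+i}$ is therefore the identity plus a compact operator. It is triangular with unit diagonal, hence injective, and so invertible by the Fredholm alternative. Its tensor square is then invertible on double series with the analogous norm.

Applying the inverse to $F/\big((\rho\rho')^{\lambda_2}g(\rho)g(\rho')\big)$ gives an expansion of $F$ in the products $k_{\lambda_2+i}(x)k_{\lambda_2+j}(z)$ which converges absolutely for $|\rho|,|\rho'|\le r$. By triangularity its coefficients are those of (1.3) with $\theta'=0$. Since $r<1$ was arbitrary, that expansion converges absolutely for all $x,z\in\mathbb C\setminus[1,\infty)$, and locally uniformly once the factor $(xz)^{\lambda_2}$ is removed.
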